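# Sky-shifting attains the Gaussian detection threshold for known pulsars in arbitrary noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Sky-shifting assigns significance to a candidate continuous gravitational wave by comparing it with the output of the same search at wrong sky positions. We present a version of this method for which both error rates can be proved without a statistical model of the noise. Before positions are ranked, the map of matched-filter outputs is cleaned by a convex fit, which forces its tail to fall off like a Gaussian whatever the data. If the noise is independent of the pulsar's position within a small region, the false-alarm probability is at most the nominal value $\alpha$. For small $\alpha$ and sufficiently high signal frequency, a signal of any polarization is detected with high probability once its signal-to-noise ratio exceeds $(1+\delta)\sqrt{2\ln(1/\alpha)}$. Here $\delta>0$ is arbitrary, and the noise enters only through its mean sky-shifted power. This is the matched-filter threshold in Gaussian noise, so it cannot be improved. By contrast, ordinary sky-shifting and every test based on resolved frequency bins need a signal-to-noise ratio of order $\alpha^{-1/2}$ in the worst case.

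## I. INTRODUCTION

Radio timing fixes the phase evolution of a known pulsar, so its continuous gravitational waves (CWs) can be sought with a matched filter [1, 2]. In Gaussian noise, a detection with false-alarm probability $\alpha$ then requires a signal-to-noise ratio (SNR) of about $\sqrt{2\ln(1/\alpha)}$. Real detectors also produce lines, combs and glitches for which there is no complete model. These put in doubt both the significance of a candidate and the sensitivity of the search.

Isi, Mastrogiovanni, Pitkin and Piccinni [3] addressed the question of significance with *sky-shifting*. The search is repeated with the Doppler corrections of wrong sky positions, and the candidate is ranked against the results (see also [4]). Their premise is that the noise carries no information about where the pulsar is. They supported the method with heuristic arguments and injections, and found that it outperformed a background drawn from nearby frequencies.

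Shifted backgrounds are now used in CW follow-ups, typically with a Gumbel or exponential fit to the tail [5, 6]. Related work estimates the distribution of the loudest candidate [7], or suppresses particular artifacts through a line hypothesis [8] or a comparison between detectors [9]. In pulsar timing, scrambled backgrounds have been shown to depend on the noise model [10]. To our knowledge, none of these approaches guarantees sensitivity in unmodeled noise. A background can be estimated correctly and still have a tail heavy enough to hide the signal.

Here we show that, asymptotically, giving up the noise model costs no sensitivity. We construct a sky-shift test that is valid for every noise realization (Theorem 1) and reaches the Gaussian threshold for every noise realization with a given mean background (Theorem 2, our main result). We also prove that this threshold is optimal, and that ordinary sky-shifting and frequency shifting both fall far short of it in the worst case. Theorem 2 is a limit theorem, and we do not claim that its regime is reached in present detectors.

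Several ingredients come from other fields. Theorem 1 is an instance of the conditional randomization test [11], whose power has been studied under stochastic models [12, 13]. In coding theory, noise of a given power is known to be no worse than Gaussian noise when the codebook is suitably random [14, 15]. Our templates are instead fixed by Earth's orbit and have only two random parameters, and the analogous statement is false for the matched filter. The cleaning step is related to robust estimation [16] and to Kashin representations [17], and its penalty comes from Stein's equation [18]. The template estimates use the large sieve [19] and the fourth-moment argument of Fefferman and Zygmund [20].

We describe signals and noise in Sec. II and construct the test in Sec. III. In Sec. IV we prove its error rates and compare it with other methods. Section V summarizes the results and their limitations.

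## II. BACKGROUND

This section sets up the signal model and derives the properties of sky-shifted templates that we need (Sec. II A). It then states what is assumed about the noise (Sec. II B) and recalls the standard search (Sec. II C).

### A. Continuous waves

#### 1. Morphology

Divide the sky in advance into small regions, and consider the one that contains the pulsar. We heterodyne the data with the phase that the pulsar would have at the *center* of this region, and apply any fixed, bounded, piecewise continuous weights. The result is a complex series $x(t)$ on a set $\mathcal T$, a finite union of compact intervals listed separately for each detector. We treat $L^2(\mathcal T)$ as a real Hilbert space with $\langle x,y\rangle=\mathrm{Re}\int x^*y\,dt$.

For a signal of frequency $f$, let $K=2\pi f\,(1\,\mathrm{au})/c$, which is about $3\times10^5$ at 100 Hz. We label a position by $k\in\mathbb R^2$, equal to $K$ times its angular offset from the center. The region is a square $Q_1$ of side $D\ge1$ in these units. The signal phase is $K$ times a smooth function of direction, so

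$$\phi(t;k)=\phi(t;0)+k\cdot r(t)+O(D^2/K).\tag{1}$$

Up to a sign and small timing corrections, $r(t)$ is the detector's position in astronomical units, projected on the plane of the sky.

Let $\mathcal S$ be the unit sphere in the real span of $F_+,F_\times,iF_+,iF_\times$, the weighted antenna patterns at the center. We assume these four functions are linearly independent. An element $a\in\mathcal S$ encodes polarization and initial phase. The templates are the unit vectors

$$s_{k,a}(t)=a(t)\,e^{ik\cdot r(t)}.\tag{2}$$

We call $v$ a *signal of amplitude $h$ at $k$ with mismatch $\gamma$* if $\|v-h\,s_{k,a}\|\le\gamma h$ for some $a\in\mathcal S$. A physical signal has $\gamma=O(D^2/K)$, which accounts for Eq. (1) and for the variation of the antenna patterns across the region.

Moving the origin of $r$ only changes the phase of $a$, so we may choose the origin freely. We assume throughout that $r$ is continuously differentiable, with nonzero velocity, on each interval of $\mathcal T$. We also assume that $\Gamma=\{\pm r(t):t\in\mathcal T\}$ is a finite union of simple regular $C^1$ arcs, meeting in finitely many points, such that:

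- **(G1)** the points of $\Gamma$ with any given tangent direction have zero total length;
- **(G2)** for every $\xi\neq0$, the set $\Gamma\cap(\Gamma+\xi)$ has zero length.

A Keplerian orbit seen from outside the ecliptic plane satisfies these conditions, with the origin at the center of the projected ellipse. Gaps and observations lasting several years are allowed. When daily motion is included, they are a nondegeneracy assumption on the trajectory.

#### 2. Sky resolution

Fix $a\in\mathcal S$ and any square $Q$ of side $D\geq1$, and write $s_k=s_{k,a}$. The symbol $\mathbb E$ denotes the uniform average over $k\in Q$, never an average over noise. Define the *sky map* of a vector $x$, and the template covariance, by

$$z_x(k)=\langle x,s_k\rangle,\qquad \Sigma=\mathbb E[s_k\otimes s_k].\tag{3}$$

Thus $\operatorname{tr}\Sigma=1$ and $\langle x,\Sigma x\rangle=\mathbb E z_x^2$. Constants $C$ and $c$ below depend only on $\mathcal T$, $r$ and $\mathcal S$. The Hilbert–Schmidt norm is written $\|\cdot\|_{\rm HS}$.

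The square has of order $D^2$ resolution elements, but its templates occupy only of order $D$ dimensions. The following lemma collects the consequences of this redundancy.

**Lemma 1.** *The following hold uniformly in $a$ and in the center of $Q$.*

*(a) $\|\Sigma\|\le C/D$.*

*(b) For $0<\mu\le1/D$, the quantity $\ell=\operatorname{tr}[\mu\Sigma(\Sigma+\mu)^{-1}]$ is at most $C(\mu D)^{2/3}$.*

*(c) The quantity $\kappa=\sup_{\|v\|=1}\mathbb E|z_v|^3$ satisfies $D\kappa\to0$ as $D\to\infty$.*

*(d) For each $\omega>0$ there is an integer $R$ with the following property for all large $D$. Let $J$ be any Hilbert–Schmidt operator, let $g(k)=\langle s_k,Js_k\rangle$, and let $\bar g$ be obtained by averaging $g$ over each of the $R^2$ equal subsquares of $Q$. Then $\mathbb E(g-\bar g)^2\le\omega\|J\|_{\rm HS}^2/D$.*

*Proof.* Since the speed is bounded below, the time that $\pm r$ spends in a subset of $\Gamma$ is at most $C$ times its length. In particular,

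$$\text{the time spent in any disk of radius } b \text{ is at most } Cb.\tag{4}$$

We use the large sieve in the following form. If $G(k)=\int F e^{ik\cdot\xi}\,d\nu$, where $\xi$ maps a finite measure space into the plane, then

$$\mathbb E|G|^2\le C\|F\|_{L^2(\nu)}^2\,\sup_{\xi_0}\nu\{|\xi-\xi_0|\le1/D\}.\tag{5}$$

To see this, bound the indicator of the unit square by a multiple of a product of Fejér kernels whose Fourier transform is supported in the unit disk. Rescaling to $Q$ and expanding $|G|^2$ gives $\mathbb E|G|^2\le C\iint_{|\xi-\xi'|\le1/D}|F||F'|\,d\nu\,d\nu'$. Now use $2|F||F'|\le|F|^2+|F'|^2$.

*Part (a).* Apply Eqs. (4) and (5) with $F=v^*a$ and $\xi=r(t)$.

*Part (b).* Cut each interval of $\mathcal T$ into $N_0$ equal pieces. Let $V$ consist of $a\,e^{ik_c\cdot r}$ times the complex step functions on these pieces, where $k_c$ is the center of $Q$. Then $\dim V\le CN_0$, and every template lies within $CD/N_0$ of $V$. The operator $\mu\Sigma(\Sigma+\mu)^{-1}$ is bounded above both by $\mu$ and by $\Sigma$. Using the first bound on $V$ and the second on its complement gives $\ell\le C\mu N_0+CD^2/N_0^2$. Take $N_0=\lceil D(\mu D)^{-1/3}\rceil$.

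*An estimate on chords.* Put $\xi=\pm r(t')-r(t)$. We claim that for each $\omega'>0$ there is an $L\ge1$ such that, for all large $D$ and all $|\xi_0|\ge L/D$, the pairs $(t,t')$ with $|\xi-\xi_0|\le1/D$ have measure at most $\omega'/D$.

For fixed $t$, the admissible $t'$ have measure at most $C/D$ by Eq. (4). There are none unless $r(t)$ belongs to

$$X=\{q\in\Gamma:\operatorname{dist}(q+\xi_0,\Gamma)\le1/D\}.$$

It therefore suffices to show that $X$ has uniformly small length.

If this failed, there would be sequences $D_i\to\infty$ and $\xi_i$, with $D_i|\xi_i|\to\infty$, whose sets $X_i$ have length bounded below. The $\xi_i$ are bounded, so we may assume that $\xi_i\to\xi_\infty$ and $\xi_i/|\xi_i|\to e$. Since $\Gamma$ has finite length, the points $q$ lying in infinitely many $X_i$ form a set of positive length. If $\xi_\infty\ne0$, each such point has $q+\xi_\infty\in\Gamma$, contradicting (G2). If $\xi_\infty=0$, each is a limit of points $q_i\in\Gamma$ with $(q_i-q)/|q_i-q|\to e$. Apart from the finitely many junctions, the tangent at $q$ is then parallel to $e$, contradicting (G1). This proves the claim.

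*Part (d).* Splitting $J$ into its complex-linear and conjugate-linear parts gives

$$g(k)=\mathrm{Re}\sum_\pm\iint F_\pm(t,t')\,e^{ik\cdot[\pm r(t')-r(t)]}\,dt\,dt',\qquad\|F_\pm\|_2\le C\|J\|_{\rm HS}.\tag{6}$$

Write $g=g_{\rm near}+g_{\rm far}$, according to whether $|\xi|\le2L/D$ or not. A disk of radius $1/D$ that meets the far set has its center at least $L/D$ from the origin. Equation (5) and the chord estimate therefore give

$$\mathbb E g_{\rm far}^2\le C\omega'\|J\|_{\rm HS}^2/D.\tag{7}$$

The near set has measure at most $CL/D$, so Cauchy–Schwarz gives $|\nabla g_{\rm near}|\le C(L/D)^{3/2}\|J\|_{\rm HS}$. The subsquares have side $D/R$, and hence

$$\mathbb E(g-\bar g)^2\le C\left(\omega'+L^3/R^2\right)\|J\|_{\rm HS}^2/D.$$

Choose first $\omega'$, then $L$, then $R$.

*Part (c).* Take $J=v\otimes v$ with $\|v\|=1$. Then $g=z_v^2$ and $|F_\pm|\le C|v(t)||v(t')|$. Every row and column of the near set has measure at most $CL/D$, so $|g_{\rm near}|\le CL/D$. With Eq. (7), this gives $\mathbb Ez_v^4\le C\omega'/D+CL^2/D^2$. Since $\mathbb E|z_v|^3\le(\mathbb Ez_v^2\,\mathbb Ez_v^4)^{1/2}$, part (a) yields $\limsup D\kappa\le C\sqrt{\omega'}$. As $\omega'$ is arbitrary, the limit is zero. ∎

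### B. Detector noise

We give the noise $n$ no probability distribution. It enters only through its sky maps, which we take to be square integrable, so realizations of ideal white noise are also allowed.

Some assumption is needed, since an unrestricted noise could equal the pulsar's signal. We adopt the premise of [3] in a precise form:

> Given the noise, the region and the pulsar's other timing parameters, the position $k$ is uniformly distributed over $Q_1$.

Probabilities are thus fractions of the area of $Q_1$. If the conditional density is only bounded by a constant times the uniform one, our error probabilities grow by at most that constant.

To describe the strength of the noise, subdivide $Q_1$ repeatedly into $R^2$ equal squares, so that squares of level $j$ have side $D_j=D/R^{j-1}$. A square is *quiet* at level $\sigma$ if

$$\max_{a\in\mathcal S}\ \mathbb E\,\langle n,s_{k,a}\rangle^2\le\sigma^2\tag{8}$$

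on that square. A position is quiet if the squares of levels $1,\dots,m$ that contain it are all quiet. The integers $R$ and $m$ are settings of the test. A signal of amplitude $\rho\sigma$ has SNR $\rho$, which agrees with the usual definition in white Gaussian noise (Sec. IV C).

Equation (8) limits only the mean power of the background, and says nothing more about its shape. By Lemma 1(a), an added disturbance of norm $h$ raises $\sigma$ by at most $h\sqrt{C/D_m}$. Very loud artifacts are therefore admitted, including exact copies of signals.

### C. Searches

The $\mathcal F$-statistic [1] is $2\mathcal F_x(k)=\max_{a\in\mathcal S}\langle x,s_{k,a}\rangle^2$. It equals the sum of the squared filter outputs over four orthonormal polarizations. Its square root is a seminorm in $x$, bounded by $\|x\|$.

By *ordinary sky-shifting* we mean reporting $p_0(k)$, the fraction of positions $k'\in Q_1$ with $\mathcal F_x(k')\ge\mathcal F_x(k)$. The *off-frequency* method instead compares the target with other frequency bins.

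## III. METHOD

We now introduce the cleaning step (Sec. III A) and show that it removes heavy tails while passing signals (Sec. III B). We then assemble the $p$-value (Sec. III C). The data are divided by a chosen level $\sigma$, so from here on $\sigma=1$.

### A. Cleaning the sky map

Choose $\varepsilon>0$ and a threshold $u_*>0$. Let $\psi$ be the odd function given by

$$\psi(u)=\varepsilon\,e^{u^2/2}\int_0^ue^{-w^2/2}\,dw\qquad(0\le u\le u_*),\tag{9}$$

and continued with constant slope $\psi'(u_*)$ beyond $u_*$. On $[-u_*,u_*]$ it solves Stein's equation $\psi'-u\psi=\varepsilon$. Since $u\psi(u)$ increases with $|u|$, we have

$$0<\psi'(u)\le\varepsilon+u\psi(u)\qquad\text{for all }u.\tag{10}$$

The function $\psi'$ is bounded and Lipschitz. We call its Lipschitz constant $\Lambda$, and we set $\Psi(u)=\int_0^u\psi$.

For a square $Q$, a polarization $a$ and a parameter $\mu>0$, define the *cleaned data* by

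$$y(x)=\arg\min_y\left\{\mathbb E\!\left[\tfrac14z_y^2+\Psi(z_y)-z_xz_y\right]+\tfrac14\mu\|y\|^2\right\}.\tag{11}$$

The objective is continuous and strongly convex, so it has a unique minimizer. This satisfies

$$\tfrac12(\Sigma+\mu)\,y+\mathbb E[\psi(z_y)\,s_k]=\mathbb E[z_x\,s_k].\tag{12}$$

Without $\Psi$ and $\mu$, the fit would return twice the measured map. The penalty $\Psi$ pushes down the large values. It is essential that the result is itself the map of a data vector, rather than a pointwise clipping of $z_x$, which could not improve the ranking.

### B. Background tails and signal response

Both results of this subsection hold for squares of any size. The first shows that the cleaned background has a Gaussian-type tail up to $u_*$.

**Proposition 1.** *For any data $x$, the vector $y=y(x)$ obeys*

$$\mathbb E[z_y\psi(z_y)]\le\tfrac12\mathbb Ez_x^2,\qquad\mathbb Ez_y^2\le4\,\mathbb Ez_x^2.\tag{13}$$

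*Hence, for $u>0$, the fraction of $Q$ with $|z_y|\ge u$ is at most $\mathbb Ez_x^2/[2u\psi(u)]$.*

*Proof.* The inner product of Eq. (12) with $y$ gives

$$\tfrac12\mathbb Ez_y^2+\tfrac12\mu\|y\|^2+\mathbb E[z_y\psi(z_y)]=\mathbb E[z_xz_y].$$

All terms on the left are nonnegative. Bounding the right side by $\frac12\mathbb Ez_x^2+\frac12\mathbb Ez_y^2$ proves the first inequality, and bounding it by Cauchy–Schwarz proves the second. The last statement is Markov's inequality. ∎

The second result shows that the cleaning does not remove signals along with the tail.

**Proposition 2.** *Suppose that $\mathbb Ez_n^2\le1$ and $B\ge(\|\Sigma\|/\mu)^{1/2}$. There is a linear operator $J$, determined by the noise and the settings, with $\|J\|\le B$ and $\|J\|_{\rm HS}^2\le4/\mu$, such that for every $v$*

$$\|y(n+v)-y(n)-Jv\|\le\Lambda B^2\,\frac{\kappa}{\mu}\,\|v\|^2.\tag{14}$$

*The gain $g(k)=\langle s_k,Js_k\rangle$ satisfies*

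$$\mathbb Eg\ge\frac{(1-\ell)^2}{1+\varepsilon}.\tag{15}$$

*Proof.* Put $w=\psi'(z_{y(n)})$ and define

$$M=\tfrac12(\Sigma+\mu)+\mathbb E[w\,s_k\otimes s_k],\qquad J=M^{-1}\Sigma.$$

Let $\Delta=y(n+v)-y(n)$. Subtracting the two instances of Eq. (12) gives

$$\tfrac12(\Sigma+\mu)\Delta+\mathbb E[\tilde w\,z_\Delta s_k]=\Sigma v,\qquad\tilde w=\int_0^1\psi'(z_{y(n)}+\lambda z_\Delta)\,d\lambda>0.\tag{16}$$

Take the inner product with $\Delta$ and use $\mathbb E[z_vz_\Delta]\le\frac12\mathbb Ez_v^2+\frac12\mathbb Ez_\Delta^2$. This gives $\mu\|\Delta\|^2\le\mathbb Ez_v^2$, so $\|\Delta\|\le B\|v\|$. The vector $Jv$ solves Eq. (16) with $w$ in place of $\tilde w$, so the same argument gives $\|J\|\le B$.

Next, $M(\Delta-Jv)=-\mathbb E[(\tilde w-w)z_\Delta s_k]$, and $|\tilde w-w|\le\Lambda|z_\Delta|/2$. For any unit vector $e$, Hölder's inequality gives $\mathbb E[z_\Delta^2|z_e|]\le\kappa\|\Delta\|^2$. Since $\|M^{-1}\|\le2/\mu$, Eq. (14) follows.

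From $M\ge\Sigma/2$ we have $\Sigma^{1/2}M^{-1}\Sigma^{1/2}\le2$, and so $\operatorname{tr}(\Sigma M^{-1}\Sigma)\le2$. Therefore $\|J\|_{\rm HS}^2=\operatorname{tr}(\Sigma M^{-2}\Sigma)\le4/\mu$.

Finally, $\mathbb Eg=\operatorname{tr}(\Sigma M^{-1}\Sigma)$. Let $P=\Sigma(\Sigma+\mu)^{-1}$, so that $0\le P\le1$ and $\operatorname{tr}(\Sigma P)=1-\ell$. Cauchy–Schwarz for the trace gives

$$(1-\ell)^2\le\operatorname{tr}(\Sigma M^{-1}\Sigma)\operatorname{tr}(PMP),$$

while

$$\operatorname{tr}(PMP)=\tfrac12(1-\ell)+\mathbb E\!\left[w\|Ps_k\|^2\right]\le\tfrac12+\mathbb Ew.$$

By Eqs. (10) and (13), $\mathbb Ew\le\varepsilon+\frac12$. This proves Eq. (15). ∎

The last step explains the choice of $\psi$. A signal is attenuated by the stiffness $\psi'$ of the penalty. Stein's equation bounds that stiffness by $\varepsilon+u\psi(u)$, whose mean is limited by the power of the background.

### C. Assigning significance

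Equation (15) controls only the average gain over a square. To cover most individual positions, we repeat the cleaning at several scales.

Choose a finite set $\mathcal A\subset\mathcal S$ and a number $\vartheta\in(0,1]$. For each level $j=1,\dots,m$ and each $a\in\mathcal A$, proceed as follows:

1. Take the square of level $j$ that contains the pulsar.
2. Clean the data on that square, with polarization $a$ and $\mu=\vartheta/D_j$.
3. Let $p_{j,a}(k)$ be the fraction of the square on which $|z_y|\ge|z_y(k)|$.

With $N=m|\mathcal A|$, we report

$$p=\min\Big\{1,\ 2p_0,\ 2N\min_{j,a}p_{j,a}\Big\}.\tag{17}$$

This is never more than twice the ordinary sky-shift value. The pulsar's position within a square is used only in the final ranking. In particular, unlike in [3], the antenna patterns are taken from the center of the region and no area around the source is excised.

## IV. ANALYSIS

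We establish the false-alarm rate of Eq. (17) in Sec. IV A and its false-dismissal rate in Sec. IV B. Section IV C shows that the result is optimal and compares it with existing methods.

### A. False-alarm rate

**Theorem 1.** *For any settings, any noise and any $\alpha\in(0,1)$, the positions $k\in Q_1$ at which the data $x=n$ give $p\le\alpha$ occupy a fraction at most $\alpha$ of $Q_1$.*

*Proof.* On each square, the map being ranked is fixed by the data and does not depend on which point of the square is the source. For any fixed function on a square, the points whose upper-tail fraction is at most $b$ occupy a fraction at most $b$. Apply this to $p_0$ with $b=\alpha/2$ and to each $p_{j,a}$ with $b=\alpha/(2N)$, and add the results. ∎

The proof needs neither independent shifted draws nor a fit to the tail. It also applies if Eq. (11) is solved only approximately, provided that the approximation does not use the source's position within the square.

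### B. False-dismissal rate

**Theorem 2.** *Let $\delta,\beta\in(0,1)$. There are $\gamma>0$ and $\alpha_0>0$ such that, for each $\alpha\le\alpha_0$, the settings can be chosen to give the following guarantee for all $D$ above some $D_\alpha$. The settings and $D_\alpha$ do not depend on the noise.*

*For every noise $n$ there is an exceptional set, occupying a fraction at most $\beta$ of $Q_1$, with this property. If $k$ is quiet and not exceptional, and $v$ is any signal at $k$ with mismatch $\gamma$ and SNR*

$$\rho\ge\rho_\alpha\equiv(1+\delta)\sqrt{2\ln(1/\alpha)},\tag{18}$$

*then the data $n+v$ give $p\le\alpha$.*

The polarization is unrestricted, and may even be chosen adversarially with knowledge of $k$ and $n$. For fixed $D$, the physical mismatch is $O(D^2/K)$. The theorem therefore applies to physical signals of sufficiently high frequency.

*Proof.* We choose the settings, construct the exceptional set, and then treat moderate and loud signals separately.

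*Step 1: settings.* Let $\eta=\delta/20$, so that $(1-7\eta)(1+\delta)>1$. By Lemma 1(b), we can choose $\varepsilon$ and $\vartheta$ so that the right side of Eq. (15) is at least $1-\eta$ on every square. By Lemma 1(a), a single constant $B\ge1$ then serves in Proposition 2 for all squares.

Put $\gamma=\eta/B$. Choose $\mathcal A$ so that every point of $\mathcal S$ lies within $\gamma$ of it. Choose $m$ so that

$$|\mathcal A|\,(1-\eta/B)^m\le\beta/4.$$

Take $R$ from Lemma 1(d), with $\omega=\beta\vartheta\eta^2/(16N)$. None of these choices depends on $\alpha$.

Define $u_*$ by $u_*\psi(u_*)=2N/\alpha$, using Eq. (9). Then $u_*/\sqrt{2\ln(1/\alpha)}\to1$ as $\alpha\to0$. We can therefore choose $\alpha_0$ so that, for all $\alpha\le\alpha_0$,

$$u_*\le(1-7\eta)\rho_\alpha,\qquad\frac{4N}{(\eta\rho_\alpha)^2}\le\frac\beta4.\tag{19}$$

Finally, let $\rho_{\max}=16/\sqrt{\alpha\beta}$. Below, "large $D$" means large in terms of these quantities only.

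*Step 2: exceptional positions.* We may assume that $Q_1$ is quiet, since otherwise no position is. On each quiet square of level $j$, and for each $a\in\mathcal A$, Proposition 2 supplies a gain $g_{j,a}$. Let $\bar g_{j,a}$ be its average over the squares of level $j+1$. We remove four sets.

(i) *Positions with low gain at every scale.* Fix $a$ and set $E_0=Q_1$. Let $E_j$ consist of the positions whose first $j$ squares are quiet and at which $\bar g_{i,a}\le1-2\eta$ for all $i\le j$. Then $E_{j-1}$ is a union of squares of level $j$.

If such a square is not quiet, it contributes nothing to $E_j$. If it is quiet, $\bar g_{j,a}$ has mean at least $1-\eta$ on it and is at most $B$. It therefore exceeds $1-2\eta$ on a fraction at least $\eta/B$ of the square.

In both cases $E_j$ retains a fraction at most $1-\eta/B$ of the square. So $E_m$ occupies at most $(1-\eta/B)^m$ of $Q_1$, and the union of these sets over $a$ occupies at most $\beta/4$.

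(ii) *Positions in a quiet square where some $|g_{j,a}-\bar g_{j,a}|$ exceeds $\eta$.* Here $\|J\|_{\rm HS}^2\le4D_j/\vartheta$. For large $D$, Lemma 1(d) and Chebyshev's inequality bound the total fraction by $4N\omega/(\vartheta\eta^2)=\beta/4$.

(iii) *Positions in a quiet square where some cleaned noise map has $|z_{y(n)}|>\eta\rho_\alpha$.* By Eqs. (13) and (19), the total fraction is at most $\beta/4$.

(iv) *Positions with $2\mathcal F_n>16/\beta$.* The mean of $2\mathcal F_n$ over $Q_1$ is at most 4, so the fraction is at most $\beta/4$.

The union of these four sets is the exceptional set. It does not depend on the signal. From now on, $k$ is quiet and lies outside it.

*Step 3: signals with $\rho_\alpha\le\rho\le\rho_{\max}$.* Choose $a\in\mathcal A$ within $\gamma$ of the signal's polarization. Then $v=\rho s_{k,a}+d$, with $\|d\|\le2\gamma\rho$ and $\|v\|\le2\rho$.

By (i) and (ii), there is a level $j$ with $g_{j,a}(k)\ge1-3\eta$. On that square, (iii) and Eq. (14) give

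$$z_{y(n+v)}(k)\ge-\eta\rho+(1-3\eta)\rho-2B\gamma\rho-4\Lambda B^2\,\frac{D_j\kappa}{\vartheta}\,\rho^2.$$

By Lemma 1(c), the last term has magnitude at most $\eta\rho$ for large $D$, uniformly in $\rho\le\rho_{\max}$. Since $B\gamma=\eta$, we obtain

$$z_{y(n+v)}(k)\ge(1-7\eta)\rho\ge u_*.$$

The signal barely changes the mean background. Indeed, for large $D$, Lemma 1(a) gives

$$\mathbb Ez_{n+v}^2\le\left(1+2\rho_{\max}\sqrt{C/D_j}\right)^2\le2.$$

Applying Proposition 1 to the data $n+v$, we find $p_{j,a}\le1/[u_*\psi(u_*)]=\alpha/(2N)$. Hence $p\le\alpha$.

*Step 4: signals with $\rho>\rho_{\max}$.* By (iv),

$$\sqrt{2\mathcal F_{n+v}(k)}\ge(1-\gamma)\rho-4/\sqrt\beta\ge\rho/2.$$

The mean of $2\mathcal F_{n+v}$ over $Q_1$ is at most $4(1+2\rho\sqrt{C/D})^2$. Markov's inequality gives

$$p_0\le16\left(\rho^{-1}+2\sqrt{C/D}\right)^2.$$

Since $\rho^{-1}\le\sqrt\alpha/16$, this is at most $\alpha/2$ for large $D$. Again $p\le\alpha$. ∎

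If $\sigma$ is not known in advance, one can run the test on a fixed finite geometric grid of values and multiply the smallest $p$ by the size of the grid. A fixed trials factor does not affect the leading order of Eq. (18).

### C. Comparison to other methods

Call a test *valid* if it has the property in Theorem 1. We compare Theorem 2 with the best valid test in Gaussian noise, and then with the two existing ways of generating a background.

#### 1. Gaussian noise

**Proposition 3.** *Let $n$ be white Gaussian noise, with $\langle n,s\rangle$ of variance $\sigma_0^2$ for unit vectors $s$. Any valid test detects the signal $\rho\sigma_0s_{k,a}$ with probability at most $\Phi(\rho-\Phi^{-1}(1-\alpha))$, where $\Phi$ is the normal distribution function. Moreover, for fixed $m$, $R$ and $\sigma>\sigma_0$, all positions are quiet with probability tending to one as $D\to\infty$.*

*Proof.* Averaging over the noise shows that a valid test has level $\alpha$ for the joint law of $(k,x)$. The likelihood ratio is $\exp(\rho Z-\rho^2/2)$, where $Z=\langle x,s_{k,a}\rangle/\sigma_0$ is standard normal under the null. The first claim is then the Neyman–Pearson lemma.

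On a square of level $j$, the quantity $\mathbb Ez_n^2$ has mean $\sigma_0^2$ and variance $2\sigma_0^4\operatorname{tr}\Sigma^2\le C\sigma_0^4/D_j$. It is a quadratic form in $a$ on a four-dimensional space, so its convergence in probability to $\sigma_0^2$ is uniform on $\mathcal S$. The number of squares is fixed, which proves the second claim. ∎

Since $\Phi^{-1}(1-\alpha)\sim\sqrt{2\ln(1/\alpha)}$, no valid test can replace the factor $1+\delta$ in Eq. (18) by a constant below one. To leading order, Gaussian noise is the least favorable noise of a given mean background.

#### 2. Ordinary sky-shifting

**Proposition 4.** *Fix $\beta\in(0,1)$ and $\rho\ge1$. For large $D$ there is a noise for which a fraction at least $1-\beta$ of positions are quiet and give $p_0\ge c\beta/\rho^2$ for every signal $\rho s_{k,a}$.*

*Proof.* Choose an interior time $t_0$, in one detector, at which the weighted antenna patterns are continuous and $A=\max_{a\in\mathcal S}|a(t_0)|>0$. For $W\ge1$, let $n$ equal $5\rho D/(WA)$ on $[t_0,t_0+W/D]$ and zero elsewhere. Write $k=Dq$, so that $q$ ranges over a unit square. As $D\to\infty$, uniformly in $q$,

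$$\sqrt{2\mathcal F_n}\to5\rho\,\big|\operatorname{sinc}\!\big(Wq\cdot\dot r(t_0)/2\big)\big|,$$

where $\operatorname{sinc}u=\sin u/u$.

For large $D$, the mean of $2\mathcal F_n$ is therefore at most $C\rho^2/W$. Also, $\sqrt{2\mathcal F_n}\ge4\rho$ on the strip $|q\cdot\dot r(t_0)|\le2/W$, which occupies a fraction at least $c/W$. Take $W$ to be a large constant multiple of $\rho^2/\beta$, so that the mean is at most $\beta/2$.

By Doob's maximal inequality for the nested squares, at most $\beta/2$ of the positions fail to be quiet. By Markov's inequality, at most $\beta/2$ have $2\mathcal F_n>1$. For a source at any other position, the on-source value of $\sqrt{2\mathcal F}$ is at most $\rho+1\le2\rho$, while the value throughout the strip is at least $3\rho$. Hence $p_0\ge c/W$. ∎

Ordinary sky-shifting thus needs an SNR of order $\alpha^{-1/2}$ in the worst case, and Step 4 above shows that this order suffices. The burst in this example could of course be gated by hand. Theorem 2 covers every artifact compatible with Eq. (8), with no need to identify it.

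#### 3. Off-frequency methods

One might hope to repair the off-frequency method by a similar cleaning. For resolved frequency bins this is impossible, as the symmetrization argument for jammed channels [21] shows.

**Proposition 5.** *Suppose the source lies in one of $N_f$ equally likely bins, with orthonormal templates $e_i$. For any valid test and any $\rho\ge1$, there is a noise with $N_f^{-1}\sum_i\langle n,e_i\rangle^2\le1$ in which a signal of amplitude $\rho$ is detected with probability at most $\rho^{-2}+\alpha\rho^2$.*

*Proof.* Any data set could be pure noise, so a valid test flags at most $\alpha N_f$ bins for each data set. Let $n=\rho\sum_{i\in I}e_i$, where $I$ is a uniformly random set of $\lfloor N_f/\rho^2\rfloor$ bins. This noise obeys the power constraint.

The source bin $i_0$ lies in $I$ with probability at most $\rho^{-2}$. Otherwise the data reveal only $I\cup\{i_0\}$, and $i_0$ is uniform on this set of more than $N_f/\rho^2$ bins. It is then flagged with probability at most $\alpha\rho^2$. The bound holds on average over $I$, and hence for at least one $I$. ∎

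For $\rho\ge2$, a detection probability of one half thus requires $\rho\ge1/(2\sqrt\alpha)$. This gives a worst-case counterpart to the advantage of sky shifts seen numerically in [3]. A frequency shift adds a phase linear in time, which corresponds to a straight trajectory and violates (G1). Sky shifts do better because Earth's orbit is curved.

## V. CONCLUSION

We have constructed a sky-shift test whose false-alarm and false-dismissal rates can both be bounded with no statistical model of the noise. The test cleans the sky map with a convex penalty derived from Stein's equation, and then ranks the source within nested squares. Cleaning lowers the worst-case detection threshold from order $\alpha^{-1/2}$ to $(1+\delta)\sqrt{2\ln(1/\alpha)}$, which to leading order is the best possible even in Gaussian noise.

The result has three limitations. First, the probabilities refer to the pulsar's position within a small region, so they do not protect against a disturbance tailored to that position, such as a hardware injection. Second, Theorem 2 is asymptotic. Its constants are large, we have not computed $D_\alpha$, and it should not be read as a sensitivity forecast for current detectors. Third, we have not run the test on real or simulated data, and each cleaning requires a convex optimization over a patch of sky.

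At any finite frequency, the test remains valid and gives at most twice the ordinary sky-shift $p$-value, and Propositions 1 and 2 hold as stated. How much of the asymptotic gain is available in real observing runs remains to be measured.
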